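# A short proof of the sharp upper bound for Spearman's rho given Spearman's footrule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ansari and Rockel determined the largest value of Spearman's rho at a prescribed value of Spearman's footrule, and showed that exactly one copula attains it. Their proof constructs and verifies a piecewise quadratic Kantorovich potential. We give a short, self-contained proof of the whole theorem that needs no potential. Folding the unit interval like an accordion reduces the bound to the fact that an oppositely ordered pair has the smallest covariance. The equality case gives uniqueness.

## 1. Introduction

Spearman's rho and Spearman's footrule of a bivariate copula $C$ are
$$
\varrho(C)=12\int_0^1\!\!\int_0^1 C(s,t)\,ds\,dt-3,\qquad \phi(C)=6\int_0^1C(t,t)\,dt-2 .
$$
The problem is to find $\overline\varrho(x)=\max\{\varrho(C):\phi(C)=x\}$ for $x\in[-\frac12,1]$.

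**Previous results.** Kokol Bukovšek and Stopar [4] found the corresponding minimum. They also proved $\overline\varrho(x)\le 1-\frac23(1-x)^2$, with equality at the points $x=1-\frac3{2N}$. Tschimpke, Schreyer and Trutschnig [7] reproved these bounds and constructed copulas closer to the maximum. Ansari and Rockel then solved the problem.

**Theorem** (Ansari–Rockel [1, Theorem 1.1]). *Let $x\in[-\frac12,1)$ and $m=(1-x)/3$. Let $N\ge1$ be the integer with*
$$
R:=\frac1{2N+2}<m\le\frac1{2N}=:L .
$$
*Let $\ell\in\{R,L\}$ be nearest to $m$ (either one in case of a tie), and put $\Delta=|m-\ell|$. Then*
$$
\overline\varrho(x)=1-6\ell(2m-\ell)-\frac{4\Delta^{3/2}}{\sqrt{N(N+1)}}
=1-\frac23(1-x)^2-\left(\frac{4\Delta^{3/2}}{\sqrt{N(N+1)}}-6\Delta^2\right). \tag{1}
$$
*The maximum is attained by exactly one copula, the symmetric copula $C_x$ described in Section 2. Finally, $\overline\varrho(1)=1$, attained only by $C_1(s,t)=\min\{s,t\}$.*

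The two expressions in (1) agree because $m^2=\ell(2m-\ell)+\Delta^2$.

The proof in [1, Sections 3–5] is the only one I know of. The later paper [2] on Gini's gamma takes its optimizer and dual potential as input. That proof treats $\ell=L$ and $\ell=R$ separately. In each case it defines a periodic potential with four pieces, checks equality on three families of segments, and proves the dual inequality by a further case analysis. It then determines the contact set and proves uniqueness, first among symmetric copulas and then in general.

**What is new.** The contribution of this note is a simpler proof.

- Optimality follows from one Lipschitz inequality for a tent map, followed by Hoeffding's rearrangement inequality (Section 3). This replaces the potential and all its verifications.
- Uniqueness among all copulas follows from equality in these two inequalities (Section 4).
- The cases $\ell=L$ and $\ell=R$ are handled together. The extremal copula is described so that its marginals can be read off directly (Section 2).

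The extremal copula itself, its distance distribution, and the reformulation by moments with a Lagrange multiplier are taken from [1]. Everything needed about them is proved below.

**Reformulation.** We identify a copula $C$ with the law of a pair $(U,V)$ of uniform random variables on $[0,1]$, and write $Z=|U-V|$. By Fubini's theorem,
$$
\iint C=\mathbb E[(1-U)(1-V)]=\tfrac13-\tfrac12\mathbb EZ^2,\qquad
\int_0^1 C(t,t)\,dt=\mathbb E[1-\max(U,V)]=\tfrac12-\tfrac12\mathbb EZ .
$$
Hence
$$
\varrho(C)=1-6\,\mathbb EZ^2,\qquad \phi(C)=1-3\,\mathbb EZ .
$$
So we must minimize $\mathbb EZ^2$ subject to $\mathbb EZ=m$. For $x=1$ the constraint forces $U=V$ almost surely, which settles that case.

From now on fix $x<1$. Let $\ell'$ be the element of $\{R,L\}$ other than $\ell$, and let $\varepsilon=\pm1$ be the sign of $\ell'-\ell$, so that $m=\ell+\varepsilon\Delta$. Put
$$
v=\sqrt{\frac{\Delta}{N(N+1)}},\qquad q=\frac{v}{L-R}=2N(N+1)v .
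$$
Since $\Delta\le\frac{L-R}2=\frac1{4N(N+1)}$, we have $0\le q\le1$. Also
$$
qR=Nv,\qquad qL=(N+1)v,\qquad qv=2\Delta .
$$

## 2. The extremal copula

Lay out, from left to right, $2N+1$ intervals $K_0,\dots,K_{2N}$, called *blocks*. Blocks of even index have length $Nv=qR$, and blocks of odd index have length $(N+1)v=qL$. Between consecutive blocks leave a *gap* of length $g=(1-q)\ell$. If $\ell=R$, add such a gap at each end as well.

In both cases the number of gaps is the even integer $1/\ell$. The blocks have total length $q$ and the gaps have total length $1-q$, so together they tile $[0,1]$. For $N=2$, with each gap drawn as a parenthesis, the layouts are
$$
K_0\,(\,K_1\,)\,K_2\,(\,K_3\,)\,K_4\quad\text{if }\ell=L,\qquad\qquad
(\,K_0\,)\,K_1\,(\,K_2\,)\,K_3\,(\,K_4\,)\quad\text{if }\ell=R .
$$

To *join* intervals $I$ and $I'$ *with mass* $\mu$ means to spread mass $\mu$ uniformly on the increasing diagonal of the rectangle $I\times I'$, and mass $\mu$ uniformly on that of $I'\times I$. Each marginal then receives mass $\mu$ uniformly on $I$ and mass $\mu$ uniformly on $I'$. We make the following joins, omitting any of mass zero.

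- **(a)** Join the first gap to the second, the third to the fourth, and so on, each time with mass $g$.
- **(b)** For $0\le k<N$, join $K_{2k}$ to $K_{2k+1}$ with mass $(N-k)v$, and join $K_{2k+1}$ to $K_{2k+2}$ with mass $(k+1)v$.

In each marginal, a gap receives mass $g$, the block $K_{2k}$ receives $kv+(N-k)v=Nv$, and the block $K_{2k+1}$ receives $(N-k)v+(k+1)v=(N+1)v$. Every interval thus receives its own length, so the marginals are uniform. This defines the symmetric copula $C_x$.

(This is the copula of [1, Definition 4.1]. The parameter $p$ there is $1-q$. The segments called $A_k$ there are the joins (a), and those called $B_k$ and $C_k$ are the joins (b), with the same masses.)

Let $Z_*$ denote $|U-V|$ under $C_x$. Two joined gaps enclose one block, of length $q\ell$. So on the joins (a), the distance is $g+q\ell=\ell$. On the join of $K_j$ and $K_{j+1}$, the distance runs affinely from $g+|K_j|$ to $g+|K_{j+1}|$. These two numbers are $g+q\ell=\ell$ and $g+q\ell'=\ell+\varepsilon v$, in some order. Therefore
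$$
Z_*\ \text{ is }\ \begin{cases}\text{equal to }\ell&\text{with probability }1-q,\\ \text{uniform between }\ell\text{ and }\ell+\varepsilon v&\text{with probability }q.\end{cases}\tag{2}
$$
It follows that
$$
\mathbb EZ_*=\ell+\frac{\varepsilon qv}2=m,\qquad
\mathbb EZ_*^2-\ell(2m-\ell)=\mathbb E(Z_*-\ell)^2=\frac{qv^2}3=\frac{2\Delta^{3/2}}{3\sqrt{N(N+1)}} .
$$
So $\phi(C_x)=x$, and $\varrho(C_x)$ is the value in (1).

Let $c$ be the midpoint of the range of $Z_*$:
$$
c=\ell+\frac{\varepsilon v}2=\Bigl(1-\frac q2\Bigr)\ell+\frac q2\,\ell'\ \in[R,L]. \tag{3}
$$
Among copulas with $\mathbb EZ=m$, the quantities $\mathbb EZ^2$ and $\mathbb E(Z-c)^2$ differ by a constant. The Theorem therefore follows from the next statement.

**Proposition.** *Every copula satisfies $\mathbb E(Z-c)^2\ge\mathbb E(Z_*-c)^2$, and equality holds only for $C_x$.*

## 3. Proof of the inequality

**Step 1: Fold.** Divide the real line into the *cells* $J_k=[\frac12+kc,\ \frac12+(k+1)c]$, $k\in\mathbb Z$, and let
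$$
w(t)=\operatorname{dist}\bigl(t-\tfrac12,\ 2c\,\mathbb Z\bigr).
$$
This tent map sends each cell onto $[0,c]$, with slopes alternately $+1$ and $-1$. So $|w(s)-w(t)|\le|s-t|$, with equality only if $s$ and $t$ lie in a common cell. Moreover $w(t+c)=c-w(t)$.

Let $(U,V)$ have any copula, and put
$$
X=w(U),\qquad Y=w(V),\qquad A=\min(U,V),\qquad B=\max(U,V).
$$
Then
$$
|Z-c|=|B-(A+c)|\ \ge\ |w(B)-w(A+c)|=|X+Y-c| . \tag{4}
$$

**Step 2: Rearrange.** The variables $X$ and $Y$ have the same law, which does not depend on the copula. Let $Q$ be its quantile function, and let $S$ be uniform on $[0,1]$. We recall Hoeffding's argument [3]. For all $s,t$,
$$
\mathbb P(X>s,\,Y>t)\ \ge\ \max\{0,\ \mathbb P(X>s)+\mathbb P(Y>t)-1\}=\mathbb P\bigl(Q(S)>s,\ Q(1-S)>t\bigr).
$$
Integrating over $s,t\ge0$ gives $\mathbb E[XY]\ge\mathbb E[Q(S)Q(1-S)]$. The other terms in the expansion of $\mathbb E(X+Y-c)^2$ depend only on the marginals. Hence
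$$
\mathbb E(X+Y-c)^2\ \ge\ \mathbb E\,D(S)^2,\qquad\text{where } D(s)=Q(s)+Q(1-s)-c. \tag{5}
$$
Joint survival functions are right-continuous, so equality in (5) forces $(X,Y)$ to have the law of $(Q(S),Q(1-S))$.

**Step 3: Identify $D$.** Since $R\le c\le L$, we have $Nc\le\frac12\le(N+1)c$. So $[0,1]$ consists of $2N$ whole cells and two end pieces, each contained in a cell. As $w$ is symmetric about $\frac12$, it maps both end pieces onto the same interval at one end of $[0,c]$. Thus $X$ has density $2N+2=1/R$ on that interval and $2N=1/L$ on the rest of $[0,c]$.

Consequently $Q$ is an increasing bijection $[0,1]\to[0,c]$ made of two affine pieces, with slopes $\ell$ and $\ell'$. (One piece may be trivial.) Since $Q(1)-Q(0)=c$, equation (3) shows that the piece with slope $\ell'$ has length $q/2\le\frac12$.

For $0<s<q/2$, exactly one of $s$ and $1-s$ lies in that piece. For $q/2<s<\frac12$, neither does. So $D'(s)=Q'(s)-Q'(1-s)$ is a constant $\pm(L-R)$ on the first range and is $0$ on the second. Since $D(0)=0$ and $D(1-s)=D(s)$, we get
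$$
|D(s)|=(L-R)\min\{s,\ 1-s,\ q/2\}.
$$
Hence $|D(S)|$ equals $v/2$ with probability $1-q$, and is uniform on $[0,v/2]$ with probability $q$. By (2), this is exactly the law of $|Z_*-c|$. Now (4) and (5) give
$$
\mathbb E(Z-c)^2\ \ge\ \mathbb E(X+Y-c)^2\ \ge\ \mathbb E\,D(S)^2=\mathbb E(Z_*-c)^2. \tag{6}
$$

## 4. Proof of uniqueness

Suppose that equality holds throughout (6). Let $\sigma$ be the decreasing involution of $[0,c]$ defined by $\sigma(Q(s))=Q(1-s)$. Then two things hold almost surely.

- By equality in (4), $A+c$ and $B$ lie in a common cell. That is, $A\in J_k$ and $B\in J_{k+1}$ for some $k$.
- By equality in (5), $Y=\sigma(X)$ and $X=\sigma(Y)$. Hence $w(B)=\sigma(w(A))$.

Together these say that $B=\tau(A)$, where $\tau$ is defined on each cell by
$$
\tau|_{J_k}=(w|_{J_{k+1}})^{-1}\circ\sigma\circ w|_{J_k}.
$$
Exactly two of these three bijections are decreasing, so $\tau$ maps $J_k$ increasingly onto $J_{k+1}$. The pieces therefore fit together to form an increasing bijection of $\mathbb R$ with $\tau(t)>t$. This map does not depend on the copula.

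Almost surely, then, exactly one of $V=\tau(U)$ and $U=\tau(V)$ holds. So the law of $(U,V)$ is determined by the two functions
$$
F(t)=\mathbb P\bigl(U\le t,\ V=\tau(U)\bigr),\qquad G(t)=\mathbb P\bigl(V\le t,\ U=\tau(V)\bigr),\qquad t\in\mathbb R .
$$
Splitting according to the two alternatives gives
$$
\mathbb P(U\le\tau(t))=F(\tau(t))+G(t),\qquad \mathbb P(V\le\tau(t))=G(\tau(t))+F(t).
$$
The left sides are known, because $U$ and $V$ are uniform. So the values of $F$ and $G$ on $J_k$ determine their values on $J_{k+1}$. Both functions vanish on the cells to the left of $0$, so by induction they are determined everywhere.

Thus at most one copula gives equality, and $C_x$ does. This proves the Proposition and the Theorem. $\qquad\blacksquare$

The last step, that a doubly stochastic measure on a graph and its mirror image is determined by that support, is a version of the classical "hairpin" uniqueness argument; see Seethoff and Shiflett [5]. A version with signed measures is used in [1].

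## 5. A by-product: other convex costs

The same proof shows that $C_x$ minimizes $\mathbb E\,h(|Z-c|)$ over all copulas, for every nondecreasing convex $h:[0,\infty)\to\mathbb R$.

Indeed, (4) holds pointwise, and Step 3 identifies the whole law of $|D(S)|$. In place of (5), use the following standard fact [6]: among bounded pairs $(X,Y)$ with given marginals, the oppositely ordered pair minimizes $\mathbb Ef(X+Y)$ for every convex $f$. Apply it to $f(y)=h(|y-c|)$.

As $m$ ranges over $(R,L]$, so does $c$. Taking $h(y)=y$, for example, we obtain for every $c\in(R,L]$
$$
\min_C\ \mathbb E\,\bigl|\,|U-V|-c\,\bigr|=\frac v2\Bigl(1-\frac q2\Bigr)=\frac{(L-c)(c-R)}{L-R}.
$$
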